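\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\inv}{^{-1}}
\newcommand{\tP}{\widetilde P}

\title{On small cycles in measure homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle two questions about the measure homology of wild spaces, both negatively.
\begin{itemize}
\item Does the real singular homology of a Peano continuum embed in its measure homology?
\item Must a class which dies in measure homology have simplicial norm zero?
\end{itemize}
The first fails for the Hawaiian earring, and for every one-dimensional or planar Peano continuum which is not semilocally simply connected. The second fails for a three-dimensional Peano continuum, but cannot fail for one whose fundamental group is countable.
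\end{abstract}

\maketitle

\section{Introduction}

A singular chain is a finite combination of simplices. In measure homology, also called Milnor--Thurston homology, a chain is a signed measure on a compact set of simplices. Sending each simplex to its point mass gives a natural map
\[
\iota\colon H_n(X;\R)\to \MH_n(X).
\]
For CW complexes this is an isometric isomorphism. For wild spaces it need not be surjective, since a measure can add up infinitely many small cycles. It is harder to see whether anything can be lost.

\begin{question}\label{q:inj}
Is $\iota$ injective for every compact metric space, or at least for Peano continua such as the Hawaiian earring?
\end{question}

The main use of measure homology is to compute simplicial norms. For that purpose a kernel would be harmless if all of its elements had norm zero. So one also asks

\begin{question}\label{q:norm}
Does $\iota$ preserve the simplicial norm for every Peano continuum?
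\end{question}

Both answers are negative. Theorem~\ref{t:earring} shows that for the Hawaiian earring the kernel of $\iota$ in degree one has the dimension of the continuum. Theorem~\ref{t:curves} shows that a one-dimensional or planar Peano continuum has injective $\iota$ in degree one exactly when it is semilocally simply connected. Corollary~\ref{c:susp} gives simply connected counterexamples in every higher degree.

For Question~\ref{q:norm}, Theorem~\ref{t:norm} places any closed hyperbolic manifold in a Peano continuum where its fundamental class keeps its full simplicial norm and yet vanishes in measure homology. By Theorem~\ref{t:countable}, such an example must have uncountable fundamental group.

The last example is first built without local connectivity, and is then repaired by attaching arcs. To see that the repair does no damage we need Lemma~\ref{l:arcs}, which gives a negative answer to

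\begin{question}
Can a null sequence of arcs, attached to a path connected compactum, lower the simplicial norm of a class of degree at least two?
\end{question}

\subsection{Historical perspective}
Measure homology was introduced by Thurston \cite{T}. Zastrow \cite{Z} and Hansen \cite{Ha} proved that $\iota$ is an isomorphism for CW complexes, and L\"oh \cite{L} proved that it is then isometric. Failures of surjectivity for wild spaces appear in \cite{Z,P}.

Injectivity was taken up by Przewocki and Zastrow \cite{PZ}. They showed that it holds in degree zero when the path components are Borel, and they gave a counterexample in degree zero whose path components are not Borel. The closest recent work is that of Kuessner, Przewocki and Zastrow \cite{KPZ}, who prove injectivity for a class of ``mildly wild'' spaces with countable fundamental group. To our knowledge no counterexample was known in positive degree or among compact metric spaces, and the case of the Hawaiian earring was undecided. Theorem~\ref{t:countable} combines the duality method of \cite{L} with countability of the fundamental group, in the spirit of \cite{KPZ}, and is included to delimit the examples.

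Our method comes from the paper of Conner, Meilstrup, Repov\v s, Zastrow and \v Zeljko on small homotopies of loops \cite{CMRZZ}. Their Lemma~4.1 contracts a loop by gluing together a null sequence of small homotopies. Lemma~\ref{l:small} does the same with a null sequence of small chains, which a measure can sum even when no singular chain can. They also turn an anomalous space into a Peano continuum by attaching arcs, and their Lemma~4.3 shows that discs can be pushed off those arcs. Lemma~\ref{l:arcs} carries this over to homology and the simplicial norm.

Three other ideas are borrowed. Defining infinite words by a recursion goes back to Higman \cite{Hi}. Averaging over a compact group is a form of Thurston's smearing \cite{T}. Extending a cocycle over a tree-like decomposition, with only one piece contributing to each simplex, is modelled on \cite{BBF}.

\section{Definitions}

All spaces are separable and metrizable. A \emph{Peano continuum} is a compact, connected, locally connected space. Homology has real coefficients unless $\Z$ is written. The \emph{simplicial norm} $\|\alpha\|$ of $\alpha\in H_n(X)$ is the infimum of $\sum|a_i|$ over the cycles $\sum a_i\sigma_i$ representing $\alpha$. It is only a seminorm.

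Let $S_n(X)$ be the space of singular $n$-simplices with the topology of uniform convergence. A \emph{measure $n$-chain} is a finite signed Borel measure on $S_n(X)$ which is concentrated on a compact set. Its boundary is the alternating sum of its images under the face maps. The resulting homology is $\MH_n(X)$, and total variation gives it a seminorm. It is functorial and homotopy invariant, and it vanishes on a point for $n\ge1$; see \cite{Z,Ha}. The map $\iota$ is induced by $\sigma\mapsto\delta_\sigma$ and does not increase norms.

By a \emph{cocycle on a group} $\Gamma$ we mean a left-invariant alternating function $c\colon\Gamma^{n+1}\to\R$ with zero coboundary. A \emph{marking} of a space $Y$ in $\Gamma$ is a function $\rho$ from paths in $Y$ to $\Gamma$ which is invariant under homotopy rel endpoints and takes concatenations to products. Together they give a singular cocycle
\[
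c_\rho(\sigma)=c\bigl(1,\rho(\sigma_{01}),\dots,\rho(\sigma_{0n})\bigr),
\]
where $\sigma_{0i}$ is the edge of $\sigma$ from vertex $0$ to vertex $i$. If $Y$ is path connected, a choice of paths from a base point to all points of $Y$ gives a \emph{standard marking} in $\pi_1(Y)$.

We use the following published facts.
\begin{enumerate}
\item[(F1)] If $Y$ is path connected, $\rho$ is a standard marking and $\alpha\in H_n(Y)$ with $n\geq 1$, then $\|\alpha\|=\sup\{c_\rho(\alpha):\|c\|_\infty\le1\}$. This is Gromov's mapping theorem together with duality \cite{G,I}.
\item[(F2)] If $Y$ is an aspherical CW complex, $\rho$ is a standard marking and $\alpha\ne0$, then $c_\rho(\alpha)\neq0$ for some cocycle $c$, possibly unbounded.
\item[(F3)] If $x\ne1$ lies in a free group and $x^m$ is a product of $g$ commutators, then $|m|\le2g$ \cite{DH}.
\item[(F4)] If a closed subset of a simply connected polyhedron separates two points, then one of its components separates them \cite{S}.
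\end{enumerate}

We begin with the one positive result.

\begin{thm}\label{t:countable}
If $X$ is a path connected Polish space with countable fundamental group, then $\|\iota\alpha\|=\|\alpha\|$ for all $\alpha\in H_n(X)$ and all $n\ge1$.
\end{thm}

\begin{proof}
Each homotopy class of based loops is an analytic subset of the loop space. By the Jankov--von Neumann theorem \cite[18.1]{K}, paths from the base point to the points of $X$ can be chosen in a universally measurable way. Since $\pi_1(X)$ is countable, the associated standard marking $\rho$ is universally measurable.

Let $c$ be a cocycle on $\pi_1(X)$ with $\|c\|_\infty\le1$. Then $c_\rho$ is bounded and universally measurable, so it can be integrated against measure chains. For a measure $(n+1)$-chain $\mu$ we have $\int c_\rho\,d(\partial\mu)=\int\delta c_\rho\,d\mu=0$. Hence $c_\rho(\alpha)=\int c_\rho\,d\nu\le\|\nu\|$ for every measure cycle $\nu$ representing $\iota\alpha$. By (F1), $\|\alpha\|\le\|\iota\alpha\|$.
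\end{proof}

\section{Examples}

Put $\phi=(1+\sqrt5)/2$, and let $F_0=0,F_1=1,F_2=1,\dots$ be the Fibonacci numbers.

Let $x_0\in X$. Call a sequence $c_0,c_1,\dots$ of loops at $x_0$ \emph{admissible} if $c_k$ is a concatenation of at most $k+1$ commutators $aba\inv b\inv$ of loops at $x_0$, and the images of the $c_k$ converge to $x_0$. The constant loop is allowed as the empty concatenation.

Given such a sequence, there are loops $u_0,u_1,\dots$ at $x_0$ with
\begin{equation}\label{e:rec}
u_k=c_k\cdot u_{k+1}\cdot u_{k+2},
\end{equation}
each factor occupying a third of the interval. To obtain them, declare $u_m$ and $u_{m+1}$ to be constant, solve \eqref{e:rec} for $k<m$, and let $m\to\infty$. The solutions converge uniformly because the $c_k$ converge to $x_0$. The image of $u_k$ lies in the union of the images of the $c_j$ with $j\ge k$.

Repeated use of \eqref{e:rec} writes $u_0$ and $u_1$ as words in $c_0,\dots,c_k,u_{k+1},u_{k+2}$. For $j\le k$, the letter $c_j$ occurs $F_{j+1}$ times in the first word and $F_j$ times in the second.

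Lemma~\ref{l:small} will show that
\begin{equation}\label{e:dies}
\iota[u_0-\phi u_1]=0 .
\end{equation}
Since $H_1(X)=H_1(X;\Z)\otimes\R$, the class $[u_0-\phi u_1]$ is nonzero as soon as $[u_0]$ and $[u_1]$ are independent over $\Z$. It therefore remains to arrange this independence.

The first example is the Hawaiian earring $E$, a null sequence of planar circles meeting only at a point $x_0$.

\begin{thm}\label{t:earring}
The kernel of $\iota\colon H_1(E)\to\MH_1(E)$ has dimension $2^{\aleph_0}$.
\end{thm}

\begin{proof}
List the circles as $a_0,b_0,a_1,b_1,\dots$, regard them as loops, and put $c_k=a_kb_ka_k\inv b_k\inv$. Suppose $p[u_0]+q[u_1]=0$ in $H_1(E;\Z)$. Then $u_0^pu_1^q$ is a product of some number $g$ of commutators in $\pi_1(E)$.

Retract $E$ onto $a_k\cup b_k$ by collapsing the other circles. This kills $u_{k+1}$, $u_{k+2}$ and all $c_j$ with $j\neq k$. It therefore sends $u_0^pu_1^q$ to $c_k^e$, where $e=pF_{k+1}+qF_k$. By (F3),
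\[
|pF_{k+1}+qF_k|\le2g\qquad\text{for all }k .
\]
Dividing by $F_k$ and letting $k\to\infty$ gives $p\phi+q=0$, so $p=q=0$. By \eqref{e:dies}, $[u_0-\phi u_1]$ is a nonzero element of the kernel.

For an infinite set $S=\{s_0<s_1<\cdots\}$ of indices, repeat the construction with the circles $a_{s_k},b_{s_k}$ to obtain loops $u_0^S,u_1^S$. Let $S$ range over a family of $2^{\aleph_0}$ infinite sets with pairwise finite intersections. In any finite integral relation among these loops, all but finitely many indices of a given $S$ belong to none of the other sets involved. Retracting onto the circles with those indices shows, as above, that the coefficients of $u_0^S$ and $u_1^S$ vanish. So the classes $[u_0^S-\phi u_1^S]$ are linearly independent. Finally, $H_1(E)$ has cardinality at most $2^{\aleph_0}$.
\end{proof}

\begin{cor}\label{c:susp}
For each $n\ge2$ there is a simply connected Peano continuum in $\R^{n+1}$ for which $\iota$ is not injective in degree $n$.
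\end{cor}

\begin{proof}
Take the $(n-1)$-fold unreduced suspension of $E$. For a compactum $Y$, let $s$ send each simplex of $Y$ to the difference of its two cones in the suspension of $Y$. Coning is a continuous map between spaces of simplices, so $s$ is defined on measure chains and commutes with $\iota$. In positive degrees $\partial s=-s\partial$, and $s$ induces the suspension isomorphism in singular homology. Thus $s^{n-1}(u_0-\phi u_1)$ represents a nonzero singular class and is the boundary of a measure chain.
\end{proof}

In a general curve there may be no retraction which kills the earlier loops $c_j$. We get around this by using the loops sparsely and raising them to growing powers.

\begin{thm}\label{t:curves}
Let $X$ be a Peano continuum which is one-dimensional or planar. Then $\iota\colon H_1(X)\to\MH_1(X)$ is injective if and only if $X$ is semilocally simply connected.
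\end{thm}

\begin{proof}
Suppose $X$ is semilocally simply connected. Then $\pi_1(X)$ is finitely generated \cite{CC}. Each homomorphism $\pi_1(X)\to\Z$ defines a covering of $X$, and so is induced by a map $X\to S^1$. Such maps therefore detect all nonzero elements of $H_1(X)$. Since $\iota$ is natural and is injective for $S^1$, it is injective for $X$.

Now suppose that every neighborhood of some point $x_0$ contains an essential loop based at $x_0$. By \cite{EK,FZ}, $X$ is $\pi_1$-shape injective. That is, there are maps from $X$ to the terms of an inverse sequence of finite graphs, compatible up to homotopy, such that each essential loop has essential image in some term.

We claim that every neighborhood $U$ of $x_0$ contains loops $a,b$ at $x_0$ whose images under some map to a graph do not commute. Choose an essential loop $a$ in $U$, and a term in which it survives. Choose an essential loop $b$ in $U$ so small that it dies in this term, and then a later term in which $b$ survives. If the images of $a$ and $b$ commuted there, they would be powers of a single element $x$. In the earlier term a nonzero power of $x$ is trivial, so $x$ is trivial, and hence so is $a$. This contradiction proves the claim.

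Using the claim, choose inductively for $i\ge1$:
\begin{itemize}
\item decreasing neighborhoods $U_i$ of $x_0$ whose diameters tend to zero;
\item loops $a_i,b_i$ at $x_0$ in $U_i$;
\item maps $f_i$ from $X$ to graphs, such that $f_{i*}[a_i]$ and $f_{i*}[b_i]$ do not commute and $f_i(U_{i+1})$ lies in a contractible set.
\end{itemize}
Put $c_k=(a_ib_ia_i\inv b_i\inv)^i$ if $k=i^2\geq1$, and let $c_k$ be constant otherwise. This sequence is admissible.

Suppose that $u_0^pu_1^q$ is a product of $g$ commutators, and put $r=|p|+|q|$. Fix $i$ and let $k=i^2$. The map $f_i$ kills $u_{k+1}$ and $u_{k+2}$, so the image of $u_0^pu_1^q$ is a word in the images of $c_0,\dots,c_k$. The letters $c_k^{\pm1}$ occur at most $rF_{k+1}$ times, with exponent sum $e=pF_{k+1}+qF_k$. Moving each of them to the front of the word costs one commutator. The other letters form a product of at most
\[
r\sum_{j<i}jF_{j^2+1}
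\]
commutators, and this number is at most $rF_{k+1}$ when $i$ is large.

Hence, for large $i$, the image of $c_k^e$ is a product of at most $g+2rF_{k+1}$ commutators. It is also the $ie$-th power of a nontrivial element. By (F3),
\[
i\,|pF_{k+1}+qF_k|\le 2g+4rF_{k+1}.
\]
Dividing by $iF_k$ and letting $i\to\infty$ gives $p\phi+q=0$, so $p=q=0$. By \eqref{e:dies}, $\iota$ is not injective.
\end{proof}

Classes of degree one always have norm zero, so Question~\ref{q:norm} needs a second example. Let $M$ be a finite connected aspherical complex whose fundamental group $\Gamma$ is residually finite. Choose decreasing normal subgroups $\Gamma_k$ of finite index with trivial intersection, and let $M_k\to M$ be the corresponding coverings. Their inverse limit
\[
p\colon\widehat M\to M
\]
is a principal bundle whose group is the compact, totally disconnected group $G=\varprojlim\Gamma/\Gamma_k$.

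Let $Z$ be the mapping cone of $p$. It is obtained from $\widehat M\times[0,1]$ by attaching $\widehat M\times\{0\}$ to $M$ along $p$ and collapsing $\widehat M\times\{1\}$ to a point. It is compact, path connected, and of dimension $\dim M+1$. By Lemma~\ref{l:peano}, attaching a null sequence of arcs turns $Z$ into a Peano continuum $X_M$ of the same dimension.

\begin{thm}\label{t:norm}
For every $n\ge2$, the inclusion $M\subset X_M$ induces an injective, norm-preserving map $H_n(M)\to H_n(X_M)$. Its image lies in the kernel of $\iota$.
\end{thm}

\begin{proof}
We first show that the image dies. The lifts to $\widehat M$ of a singular simplex $\sigma$ of $M$ form a single free $G$-orbit in $S_n(\widehat M)$. Let $\tau\sigma$ be the invariant probability measure on this compact orbit. Restriction to a face is $G$-equivariant, so $\tau$ is a chain map from singular chains of $M$ to measure chains of $\widehat M$. Moreover $p_*\tau\sigma=\delta_\sigma$. Thus $\iota\colon H_n(M)\to\MH_n(M)$ factors through $p_*$. The composite $\widehat M\to M\subset Z$ is nulhomotopic, so every class from $H_n(M)$ vanishes in $\MH_n(Z)$, and hence in $\MH_n(X_M)$.

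Next we extend a standard marking $\rho$ of $M$ to a marking of $Z$ in $\Gamma$. Let $U\subset Z$ be the union of $M$ and the levels below $2/3$, and let $V$ be the union of the levels above $1/3$. Let $\pi\colon U\to M$ be the obvious retraction.

A loop in $\widehat M$ projects to a loop in $M$ which lifts to a loop in every $M_k$. The projected loop is nulhomotopic, since $\bigcap\Gamma_k=1$. Choosing a base point in each path component of $U\cap V$ therefore gives a function $\lambda\colon U\cap V\to\Gamma$ such that
\[
\rho(\pi\omega)=\lambda(\omega(0))\inv\lambda(\omega(1))
\]
for every path $\omega$ in $U\cap V$. Extend $\lambda$ by $1$ over the rest of $U$. Then
\[
\omega\longmapsto\lambda(\omega(0))\,\rho(\pi\omega)\,\lambda(\omega(1))\inv
\]
is a marking of $U$ which agrees with $\rho$ on $M$ and is trivial on $U\cap V$. By van Kampen's theorem for groupoids \cite{B}, this marking and the trivial marking of $V$ combine to give a marking of $Z$.

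Apply Lemma~\ref{l:arcs} to this marking. Let $\alpha\in H_n(M)$ have image $\alpha'$ in $H_n(X_M)$. If $\alpha'=0$, then $c_\rho(\alpha)=0$ for every cocycle $c$ on $\Gamma$, so $\alpha=0$ by (F2). In general $c_\rho(\alpha)\le\|\alpha'\|$ whenever $\|c\|_\infty\le1$, so $\|\alpha\|\le\|\alpha'\|$ by (F1). The opposite inequality holds for any continuous map.
\end{proof}

Closed oriented hyperbolic manifolds have residually finite fundamental groups and positive simplicial volume \cite{G,T}. So Question~\ref{q:norm} has a negative answer in every degree $n\ge2$. For instance, if $M$ is the orientable surface of genus two, then $X_M$ is a three-dimensional Peano continuum carrying a class of simplicial norm $4$ which is zero in measure homology.

\section{Technical Lemmas}

The first lemma proves \eqref{e:dies}. The cycle $u_0-\phi u_1$ can be moved into smaller and smaller neighborhoods of $x_0$, and the choice of $\phi$ makes its mass decay geometrically on the way.

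\begin{lem}\label{l:small}
If $(c_k)$ is admissible and the loops $u_k$ are constructed as in \eqref{e:rec}, then $u_0-\phi u_1$ is the boundary of a measure chain.
\end{lem}

\begin{proof}
A concatenation of two loops differs from their sum by the boundary of one singular $2$-simplex lying in their union. Likewise a reparametrization, a constant loop, or the cancellation of a loop against its reverse is accounted for by a bounded number of $2$-simplices lying in the loops concerned. Since $c_k$ consists of at most $k+1$ commutators, \eqref{e:rec} gives singular $2$-chains $\beta_k$ with
\[
\partial\beta_k=u_k-u_{k+1}-u_{k+2},\qquad \|\beta_k\|\le C(k+1),
\]
where $C$ is an absolute constant. The simplices of $\beta_k$ lie in the image of $u_k$.

Put $t=1-\phi=-1/\phi$ and $z_k=t^k(u_k-\phi u_{k+1})$. Since $\phi+t=1$ and $\phi t=-1$,
\[
z_k-z_{k+1}=t^k(u_k-u_{k+1}-u_{k+2})=\partial(t^k\beta_k).
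\]
Regard these chains as atomic measures. As $|t|<1$, the series $\mu=\sum_k t^k\beta_k$ converges in total variation. The images of the $u_k$ converge to $x_0$. Hence the simplices occurring in the $\beta_k$, together with the constant simplex at $x_0$, form a compact set, and $\mu$ is a measure chain. The boundary operator is continuous in total variation and $\|z_k\|\to0$, so
\[
\partial\mu=\lim_k\,(z_0-z_k)=z_0=u_0-\phi u_1.\qedhere
\]
\end{proof}

Say that a compactum $X$ is obtained from a closed subset $Z$ by \emph{attaching a null sequence of arcs} if $X-Z$ is a union of disjoint open sets, each the interior of an arc with both ends in $Z$, and the diameters of these arcs tend to zero. The next lemma is standard.

\begin{lem}\label{l:peano}
Every nondegenerate continuum $Z$ becomes a Peano continuum of the same dimension after attaching a suitable null sequence of arcs.
\end{lem}

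\begin{proof}
Choose finite sets $N_1\subset N_2\subset\cdots$ such that every point of $Z$ is at distance less than $2^{-k}$ from $N_k$. For each $k$, join every two distinct points of $N_k$ at distance less than $2^{3-k}$ by a new arc of length $2^{3-k}$. With the glued metric, the resulting space $X$ is a continuum containing $Z$ isometrically. It has the same dimension as $Z$ by the countable sum theorem.

For $y\in Z$ let $y_k$ be a nearest point of $N_k$. The arcs joining $y_k,y_{k+1},\dots$ form a path from $y_k$ to $y$ of length at most $2^{3-k}$. If $x,y\in Z$ are at distance less than $2^{-k}$, then $x_k$ and $y_k$ coincide or are joined by an arc of length $2^{3-k}$. So $x$ and $y$ are joined by a path of length at most $3\cdot2^{3-k}$. A point of $X$ close to $Z$ is joined to $Z$ by a short subarc. Hence $X$ is locally path connected.
\end{proof}

The last lemma says that arcs are of no help in representing a class economically. A cycle which uses the arcs cannot simply be pushed off them, so we extend the cocycles instead.

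\begin{lem}\label{l:arcs}
Let $X$ be obtained from a path connected compactum $Z$ by attaching a null sequence of arcs. Let $n\ge2$, and let $\alpha\in H_n(Z)$ have image $\alpha'$ in $H_n(X)$. Let $\rho$ be a marking of $Z$ in a group $\Gamma$, and let $c$ be an $n$-cocycle on $\Gamma$.
\begin{enumerate}
\item If $\alpha'=0$, then $c_\rho(\alpha)=0$.
\item If $c$ is bounded, then $|c_\rho(\alpha)|\le\|c\|_\infty\|\alpha'\|$.
\end{enumerate}
In particular, $\|\alpha'\|=\|\alpha\|$.
\end{lem}

\begin{proof}
Let $z$ be a cycle in $Z$ representing $\alpha$, and let $z'$ be a cycle in $X$ representing $\alpha'$. Glue together finitely many singular simplices of $X$ along their common faces to obtain a finite connected $\Delta$-complex $P$ with a map to $X$. We may arrange that $z$ and $z'$ are homologous simplicial cycles of $P$, and that $z$ lies in a connected subcomplex $P_0$ which maps into $Z$.

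Let $\tP$ be the universal cover of $P$, with deck group $\Pi$, and let $g\colon\tP\to X$ be the composite map. Let $K$ be a component of the preimage of $P_0$. We shall construct a simplicial cocycle on $P$ which agrees with $c_\rho$ on $P_0$ and has sup norm at most $\|c\|_\infty$. Evaluating it on $z$ and on $z'$ proves (1) and (2). The last assertion then follows from (F1).

\smallskip
\emph{Walls.}
Mark two interior points on each attached arc, and let $A$ be the union of the open subarcs between them. Collapsing the two ends of every arc gives a retraction $r\colon X-A\to Z$, which is continuous because the arcs form a null sequence.

A \emph{wall} is a component of the preimage under $g$ of a marked point. Walls are closed, connected and pairwise disjoint. They are permuted by $\Pi$ and miss every translate of $K$. For a wall $W$, let $O_W$ be the component of $\tP-W$ containing $K$, and put $B_W=\tP-O_W$. The set $B_W$ is closed and connected, and its frontier lies in $W$.

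For distinct walls $W$ and $W'$, the sets $B_W$ and $B_{W'}$ are nested or disjoint. Indeed, if $W'\subset B_W$, then $O_W$ misses $W'$, so $O_W\subset O_{W'}$ and $B_{W'}\subset B_W$. The case $W\subset B_{W'}$ is symmetric. Otherwise $W'\subset O_W$ and $W\subset O_{W'}$. Then the connected set $B_W$ misses $W'$ and meets $O_{W'}$, so it lies in $O_{W'}$.

\smallskip
\emph{A map into $Z$.}
Define $g_K\colon\tP\to X$ as follows. If $x$ lies in no $B_W$, put $g_K(x)=g(x)$. Otherwise the sets $B_W$ containing $x$ form a chain under inclusion. Call their union the \emph{shadow} of $x$; two shadows are equal or disjoint. Take a path from $K$ to $x$. It first enters each of these sets $B_W$ at a point of $W$, and it does so earlier when $B_W$ is larger. The points $g(W)$ therefore converge as $B_W$ increases through the chain. Let $g_K(x)$ be their limit. Then $g_K$ is constant on each shadow.

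Let $N\subset\tP$ be connected and not contained in a single shadow. If $x\in N\cap B_W$, then $N$ also meets $O_W$, and so it meets $W$. It follows that $g_K(N)$ lies in the closure of $g(N)$. Since $\tP$ is locally connected, $g_K$ is continuous.

The image of $g_K$ misses $A$. Suppose that $g(x)\in A$. The preimage of the two marked points on the relevant arc separates $x$ from $K$. By (F4) a single wall does so, and hence $x$ lies in a shadow. On shadows, the values of $g_K$ are limits of marked points, so they lie in the closed set $X-A$. We thus have a map
\[
f=r\circ g_K\colon\tP\to Z
\]
which equals $g$ on $K$.

We also need to know that \emph{each $B_W$ lies in a path connected set on which $f$ is constant.} Suppose first that $B_W$ is properly contained in some $B_{W'}$. Then $B_W$ misses $W'$, so it lies in a component of $\tP-W'$ contained in $B_{W'}$. This component will do. Otherwise $g_K$ sends $B_W$ to the marked point $g(W)$, which lies in the interior $\xi$ of an attached arc. The component of the open set $g_K\inv(\xi)$ containing $B_W$ is path connected. It is mapped by $g_K$ into one component of $\xi-A$, and $r$ collapses that component to a point.

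\smallskip
\emph{The cocycle.}
Fix $x_*\in K$. Define $\psi\colon\tP\to\Gamma$ by $\psi(x)=\rho(f\omega)$, where $\omega$ is any path from $x_*$ to $x$. This is well defined because $\tP$ is simply connected. By the preceding paragraph, $\psi$ is constant on every $B_W$.

Let $\Lambda$ be the subgroup of those $\gamma\in\Pi$ for which no wall separates $\gamma K$ from $K$. For $\gamma\in\Lambda$ we have $\gamma B_W=B_{\gamma W}$ for every wall $W$. Hence $f\gamma=f$, and so $\psi(\gamma x)=\psi(\gamma x_*)\psi(x)$. Since $c$ is left-invariant, each term of the sum
\[
c'(x_0,\dots,x_n)=\sum_{\gamma\Lambda\in\Pi/\Lambda}
c\bigl(\psi(\gamma\inv x_0),\dots,\psi(\gamma\inv x_n)\bigr)
\]
depends only on the coset $\gamma\Lambda$.

At most one term is nonzero. To see this, take distinct cosets $\gamma\Lambda$ and $\gamma'\Lambda$. Some wall $W$ separates $\gamma K$ from $\gamma'K$. Let $O$ and $O'$ be the components of $\tP-W$ containing them. Then $\psi\gamma\inv$ is constant on $\tP-O$, and $\psi\gamma'^{-1}$ is constant on $\tP-O'$. These two sets cover $\tP$. Since $n+1\ge3$, one of them contains two of the points $x_i$. The corresponding term vanishes because $c$ is alternating.

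Consequently $c'$ is a $\Pi$-invariant cocycle with $\|c'\|_\infty\le\|c\|_\infty$. Evaluating it on the vertices of lifted simplices gives a simplicial cocycle on $P$. If $\gamma\notin\Lambda$, then $\psi\gamma\inv$ is constant on $K$. So for a simplex in $K$ only the coset $\Lambda$ contributes. Its contribution is the value of $c_\rho$, because $f=g$ on $K$. This is the required cocycle.
\end{proof}

\end{document}
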